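\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tabularx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\vol}{\operatorname{vol}}

\title[Bowen's formula and horseshoes in attractors]{Bowen's Formula and Horseshoes of Almost Full Dimension in Attractors of Three-Dimensional Flows}
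\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a partially hyperbolic attracting set with positive entropy for a $C^1$ vector field in dimension three. We prove that its Hausdorff and box dimensions both equal $2+\delta^s$, where $\delta^s$ solves Bowen's equation for the stable bundle, and that this number varies continuously with the vector field. For singular-hyperbolic attractors this proves a conjecture stated by Ara\'ujo, Galatolo and Pac\'ifico.

When $\Lambda$ is transitive and its singularities are hyperbolic, we also compute the supremum of the dimensions of its horseshoes. It equals $\dim_H\Lambda$ if $\Lambda$ is singular-hyperbolic, carries a hyperbolic SRB measure, or is modeled by a Gibbs--Markov map. This replaces the bound $\dim_HK>2$ of Moreira--Pac\'ifico--Roma\~na and Rego--Varandas by the optimal one. For proper attractors of $C^{1+\alpha}$ vector fields we show that $\dim_H\Lambda<3$.
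\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and background}

The dimension of a hyperbolic basic set of a surface diffeomorphism is known exactly. By the work of McCluskey and Manning \cite{MM83} and of Palis and Viana \cite{PV}, it is the sum of a stable and an unstable term, each the zero of a pressure function, and it depends continuously on the map. Cross-sections carry these facts over to hyperbolic flows in dimension three.

Much less is known when regular orbits accumulate on a singularity, as in the Lorenz attractor. Afraimovich and Pesin \cite{AP87} estimated the dimension of Lorenz-type attractors, and Steinberger \cite{St00} obtained a pressure formula for a class of Lorenz maps of the square. Proper singular-hyperbolic attractors of class $C^{1+\alpha}$ have zero volume \cite{AAPP}. The survey of Ara\'ujo, Galatolo and Pac\'ifico \cite[Section~7]{AGP} states as a conjecture that every singular-hyperbolic attractor in dimension three has Hausdorff dimension $2+t$, where $t$ is the zero of the pressure of $t\log\|DX_1|_{E^s}\|$.

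\subsection{From a lower bound to an exact value}

Moreira, Pac\'ifico and Roma\~na \cite{MPR} proved that geometric Lorenz attractors contain horseshoes of dimension greater than $2$. Rego and Varandas \cite[Theorem~A]{RV} recently extended this to partially hyperbolic attracting sets of $C^{1+\alpha}$ vector fields which are \emph{modeled by a Gibbs--Markov map}. This means that the stable foliation is $C^1$ and that the one-dimensional quotient of a Poincar\'e map has a full-branch expanding Gibbs--Markov induced map.

These theorems do not say how large the horseshoes can be, nor how large the attractor is. We answer both questions. The vector field need only be $C^1$, and we assume neither an inducing scheme nor any regularity of the stable foliation.

\subsection{Hausdorff dimension of partially hyperbolic attracting sets}

Let $M$ be a closed connected Riemannian $3$-manifold and let $X$ be a $C^1$ vector field with flow $(X_t)_t$. An \emph{attracting set} is a set $\Lambda=\bigcap_{t\ge0}X_t(U)$, where $U$ is open and $X_t(\overline U)\subset U$ for $t\ge1$. It is an \emph{attractor} if it has a dense forward orbit. For $Y$ close to $X$ we put $\Lambda_Y=\bigcap_{t\ge0}Y_t(U)$.

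We call $\Lambda$ \emph{partially hyperbolic} if it has a dominated splitting $T_\Lambda M=E^s\oplus E^{cu}$ with $E^s$ one-dimensional and uniformly contracted. It is \emph{singular-hyperbolic} if, moreover, area along $E^{cu}$ is uniformly expanded and its singularities, if any, are hyperbolic. Put
\[
\psi^s=\log\|DX_1|_{E^s}\|,\qquad \psi^{cu}=\log|\det DX_1|_{E^{cu}}|,
\]
and, for an invariant measure $\mu$, put $\chi^s(\mu)=-\int\psi^s\,d\mu$ and $\chi^u(\mu)=\int\psi^{cu}\,d\mu$. For a compact invariant set $L\subset\Lambda$ with positive topological entropy define
\[
\delta^s(L)=\sup_\mu\frac{h_\mu}{\chi^s(\mu)},\qquad
\delta^u(L)=\sup_\mu\frac{h_\mu}{\chi^u(\mu)},
\]
where $\mu$ runs over the ergodic measures on $L$ with entropy $h_\mu>0$. Both numbers lie in $(0,1]$. By the variational principle, $\delta^s(\Lambda)$ is the unique root of Bowen's equation $P(X_1|_\Lambda,t\psi^s)=0$.

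\begin{maintheorem}\label{thm:A}
Let $\Lambda$ be a partially hyperbolic attracting set with positive topological entropy for a $C^1$ vector field $X$ on $M$. Then
\[
\dim_H\Lambda=\dim_B\Lambda=2+\delta^s(\Lambda).
\]
Moreover, $Y\mapsto\dim_H\Lambda_Y$ is continuous at $X$ in the $C^1$ topology.
\end{maintheorem}

Singular-hyperbolic attracting sets have positive entropy (see Proposition~\ref{prop:sh}), so Theorem~\ref{thm:A} proves the conjecture in \cite{AGP}. The second result determines how much of this dimension is seen by horseshoes.

\begin{maintheorem}\label{thm:B}
In the setting of Theorem~\ref{thm:A}, assume that $\Lambda$ is an attractor and that its singularities are hyperbolic.
\begin{enumerate}
\item With $K$ running over the horseshoes contained in $\Lambda$,
\[
\sup_K\dim_HK=1+\delta^s(\Lambda)+\delta^u(\Lambda).
\]
In particular, the identity
\begin{equation}\label{eq:full}
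\sup_K\dim_HK=\dim_H\Lambda>2
\end{equation}
holds if and only if $\delta^u(\Lambda)=1$.
\item The identity \eqref{eq:full} holds if $\Lambda$ is singular-hyperbolic, or if it carries an ergodic measure with $h_\mu=\chi^u(\mu)>0$.
\item If $X$ is $C^{1+\alpha}$ and $\Lambda\ne M$, then $\dim_H\Lambda<3$.
\end{enumerate}
\end{maintheorem}

For $C^{1+\alpha}$ vector fields, an ergodic SRB measure with a positive exponent satisfies $h_\mu=\chi^u(\mu)>0$ \cite{LS82}. If $\Lambda$ is modeled by a Gibbs--Markov map, the horseshoes built in \cite[Section~3]{RV} have unstable dimension tending to one, so $\delta^u(\Lambda)=1$. For attractors with hyperbolic singularities, \eqref{eq:full} is therefore the sharp form of \cite[Theorem~A]{RV}. Without transitivity, either hypothesis in (2) still gives a horseshoe of dimension greater than $2$ (Proposition~\ref{prop:sh}). We do not decide whether $\delta^u(\Lambda)<1$ can occur in Theorem~\ref{thm:B}.

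Approximating a single measure by horseshoes, in the manner of Katok \cite{Ka80}, does not prove (1). The suprema defining $\delta^s$ and $\delta^u$ are in general approached by different measures, even in the hyperbolic case \cite{MM83}. The additional step is to show that \emph{any two horseshoes of $\Lambda$ lie in a third one} (Corollary~\ref{cor:join}). Homoclinic relations of this kind were obtained from transitivity by Buzzi, Crovisier and Sarig \cite{BCS} for $C^\infty$ surface diffeomorphisms. Crovisier and Yang \cite{CY} proved them for an open and dense set of singular-hyperbolic attractors; see also \cite{ArP}. Our argument needs no expansion and no genericity.

\subsection{Flexibility of Hausdorff dimension}

In \cite[Theorem~C]{RV}, intermediate dimensions are realized by ergodic measures, up to the supremum of the dimensions of ergodic measures on horseshoes. With invariant sets in place of measures one can go up to the dimension of the attractor.

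\begin{maintheorem}\label{thm:C}
In the setting of Theorem~\ref{thm:B}, every $c\in[1,1+\delta^s(\Lambda)+\delta^u(\Lambda))$ is the Hausdorff dimension of a transitive hyperbolic subset of $\Lambda$. When \eqref{eq:full} holds, this interval is $[1,\dim_H\Lambda)$.
\end{maintheorem}

\subsection{Applications}

The table compares our conclusions with those of \cite{MPR,RV}. Details are in Section~\ref{sec:app}.

\begin{center}
\begin{tabularx}{\linewidth}{X l l}
\hline
\textbf{Attractors} & \textbf{In \cite{MPR,RV}} & \textbf{Here}\\
\hline
$C^2$ singular-hyperbolic & $\dim_HK>2$ & \eqref{eq:full} and $\dim_H\Lambda<3$\\
$C^1$ singular-hyperbolic & not covered & \eqref{eq:full}\\
Rovella & $\dim_HK>2$ & \eqref{eq:full} and $\dim_H\Lambda<3$\\
With an SRB measure, no model & not covered & \eqref{eq:full}\\
\hline
\end{tabularx}
\end{center}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} recalls the known results that we use. Section~\ref{sec:katok} builds horseshoes from measures. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections~\ref{sec:A}, \ref{sec:B} and \ref{sec:C}. Section~\ref{sec:app} treats examples.

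\section{Preliminaries}\label{sec:prelim}

From now on $\Lambda$ is a partially hyperbolic attracting set of a $C^1$ vector field $X$. We write $g=X_1$ and $S_n\psi=\sum_{j=0}^{n-1}\psi\circ g^j$. Separated and spanning sets refer to the dynamical balls
\[
B_n(x,\varrho)=\{y:\ d(g^jx,g^jy)\le\varrho\text{ for }0\le j\le n\}.
\]

\subsection{Partial hyperbolicity and Lyapunov exponents}

Multiplying $X$ by a positive constant changes neither $\delta^s$ nor $\delta^u$. We may therefore assume that
\begin{equation}\label{eq:dom}
\|DX_t|_{E^s_x}\|\le\tfrac14\min\{1,m(DX_t|_{E^{cu}_x})\}\qquad(x\in\Lambda,\ t\ge1),
\end{equation}
where $m(A)=\|A^{-1}\|^{-1}$. The $E^s$-component of $X$ is invariant and bounded, so it vanishes. Thus $X(x)\in E^{cu}_x$ on $\Lambda$. A point whose backward orbit visits $U$ at arbitrarily large times lies in $\Lambda$. In particular, $\Lambda$ contains the unstable sets of its compact invariant subsets.

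An ergodic measure $\mu$ with $h_\mu>0$ gives no mass to singularities, so its exponent along $X$ is zero. Its other exponents are $-\chi^s(\mu)$ and $\chi^u(\mu)$, and Ruelle's inequality gives $h_\mu\le\min\{\chi^s(\mu),\chi^u(\mu)\}$.

Averaging a $g$-invariant measure along the flow preserves $h$, $\chi^s$ and $\chi^u$. Hence ergodic measures of the flow suffice in the variational principle for multiples of $\psi^s$ and $\psi^{cu}$.

\subsection{Horseshoes and transverse dimensions}

A \emph{horseshoe} is a transitive, locally maximal hyperbolic set of topological dimension one, without singularities, which is not a periodic orbit. A horseshoe $K$ has a cross-section $S$, a finite union of discs whose boundaries miss $K$. The return map $\cR$ on $\widehat K=K\cap S$ is conjugate to an irreducible shift of finite type \cite{Bo72}. If $K\subset\Lambda$, then the stable bundle of $K$ is $E^s$.

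\begin{theorem}[\cite{MM83,PV}]\label{thm:MM}
Let $\widehat K$ be a basic set of saddle type of a $C^1$ surface diffeomorphism $\cR$. Let $t^s$ and $t^u$ be the zeros of the pressures of $t\log\|D\cR|_{E^s}\|$ and $-t\log\|D\cR|_{E^u}\|$ on $\widehat K$. Then every local stable manifold of $\widehat K$ meets $\widehat K$ in a set of Hausdorff dimension $t^s$, and $\dim_H\widehat K=t^s+t^u$. The numbers $t^s,t^u$ depend continuously on $\cR$ in the $C^1$ topology.
\end{theorem}

By Abramov's formula, $t^s=\delta^s(K)$ and $t^u=\delta^u(K)$ for a horseshoe $K\subset\Lambda$. Hence
\begin{equation}\label{eq:MM}
\dim_HK=1+\delta^s(K)+\delta^u(K).
\end{equation}

The next lemma is standard; compare \cite{An10}.

\begin{lemma}\label{lem:enclose}
Let $L\subset\Lambda$ be a chain transitive compact invariant set of topological dimension one, with positive entropy and no singularities. If $\chi^u(\nu)>0$ for all ergodic $\nu$ on $L$, then $L$ is contained in a horseshoe $K\subset\Lambda$.
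\end{lemma}

\begin{proof}
The assumption on $\chi^u$ implies that area along $E^{cu}$ is uniformly expanded on $L$. As there are no singularities, $L$ is hyperbolic \cite{MPP04}. Being one-dimensional, $L$ meets local cross-sections in totally disconnected sets. So it has a cross-section $S$ with $L\cap\partial S=\emptyset$, and the return map on $L\cap S$, being expansive, is conjugate to a subshift.

Let $\Omega_k$ be the shift of finite type with the same words of length $k$. It is irreducible by chain transitivity. For large $k$ its elements define fine pseudo-orbits. Their shadowing orbits form a hyperbolic set conjugate to $\Omega_k$, which contains $L\cap S$ and has local product structure. Its flow saturation is a horseshoe contained in $U$, hence in $\Lambda$.
\end{proof}

\subsection{The strong stable foliation}\label{ss:fol}

Suppose that $\Lambda$ is an attractor. By \cite[Proposition~3.2 and Theorem~4.2]{AM17}, which hold for $C^1$ vector fields, $E^s$ extends to a continuous, invariant, uniformly contracted line field near $\Lambda$. This field is tangent to an invariant topological foliation with $C^1$ leaves. The flow extends the foliation to the basin $\cB=\bigcup_{t}X_t(U)$.

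We denote the leaves by $W^{ss}(x)$, the closed arc of radius $\vep$ about $x$ by $W^{ss}_\vep(x)$, and the weak stable leaves by $W^s(x)=\bigcup_tW^{ss}(X_tx)$. A subset of $\cB$ is \emph{saturated} if it is a union of leaves $W^{ss}(x)$. Near a $C^1$ surface transverse to $E^s$, projection onto the surface along local leaves is well defined and continuous. In particular, the saturation of such a surface is open.

\section{Horseshoes approximating ergodic measures}\label{sec:katok}

We need the following form of Katok's theorem \cite{Ka80}. See \cite{Me88,Ge16} for diffeomorphisms and \cite{LSWW,STVW} for related statements about singular flows. We include a proof because we need both exponents, for $C^1$ vector fields with arbitrary singularities. It uses Liao's rescaling, as presented in \cite{GY}, and Gan's method of weights \cite{Gan}.

\begin{proposition}\label{prop:katok}
Let $\mu$ be an ergodic measure on $\Lambda$ with $h_\mu>0$. For every $\vep_0>0$ there is a horseshoe $K\subset\Lambda$ with
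\[
\delta^s(K)>\frac{h_\mu}{\chi^s(\mu)}-\vep_0\qquad\text{and}\qquad\delta^u(K)>\frac{h_\mu}{\chi^u(\mu)}-\vep_0 .
\]
\end{proposition}

\subsection{Rescaled Poincar\'e maps}

For a regular point $x\in\Lambda$ put
\[
\Pi_x=E^s_x\oplus\big(E^{cu}_x\cap X(x)^\perp\big),\qquad \kappa_x(v)=\exp_x(\|X(x)\|v).
\]
The two summands and $X(x)$ are uniformly independent directions. A choice of unit vectors identifies $\Pi_x$ with $\R^2$, on which we use the maximum norm $|\cdot|$. Put
\[
q(x)=\frac{\|X(x)\|}{\|X(gx)\|},\qquad a=q\,e^{\psi^s},\qquad b=q^2e^{\psi^{cu}}.
\]
The number $1/q$ lies between the singular values of $Dg|_{E^{cu}}$. So $a$ and $b$ are bounded away from $0$ and $\infty$, and \eqref{eq:dom} gives
\begin{equation}\label{eq:ab}
a\le\tfrac14\min\{1,b\}.
\end{equation}

\begin{lemma}\label{lem:liao}
There are $r_0,C_0>0$ such that, for each regular $x\in\Lambda$, there are a $C^1$ map $P_x$ and a $C_0$-Lipschitz function $\theta_x$ on $\{v\in\Pi_x:|v|\le r_0\}$ with
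\[
P_x(v)\in\Pi_{gx},\qquad X_{\theta_x(v)}(\kappa_xv)=\kappa_{gx}(P_xv),\qquad P_x(0)=0,\qquad\theta_x(0)=1.
\]
Moreover $DP_x(0)=\operatorname{diag}(\pm a(x),\pm b(x))$, and $DP_x(v)\to DP_x(0)$ as $v\to0$, uniformly in $x$.
\end{lemma}

\begin{proof}
On a ball of fixed radius in $T_xM$, the field $\kappa_x^*X$ has norm one at the origin and derivative $D(\exp_x^*X)(\|X(x)\|v)$. The map $\kappa_{gx}^{-1}g\kappa_x$ has derivative $q(x)D(\exp_{gx}^{-1}g\exp_x)(\|X(x)\|v)$. Both families of derivatives are bounded and equicontinuous. By the inverse function theorem, projection onto $\Pi_{gx}$ along the flow of $\kappa_{gx}^*X$ is defined on a ball of uniform radius, with the same kind of bounds.

Let $P_x$ be $\kappa_{gx}^{-1}g\kappa_x$ followed by this projection. Then $DP_x(0)$ is $q(x)Dg$ followed by the linear projection along $X(gx)$, which is the stated diagonal map.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:katok}}

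The measure $\mu$ is ergodic for $X_T$ for all but countably many $T$ \cite{PS71}. After rescaling time again, we assume that it is ergodic for $g$. Write $h,\chi^s,\chi^u$ for its entropy and exponents, and fix $0<\vep<h/4$.

\medskip\noindent\textbf{Step 1: Choice of orbit segments.}
By the Brin--Katok formula \cite{BK}, the function $\liminf_n-\frac1n\log\mu(B_n(x,\varrho))$ tends to $h$ almost everywhere as $\varrho\to0$. It does not increase under $g$, so it is almost everywhere constant. Fix $\varrho$ so that this constant exceeds $h-\vep$, and so that $\psi^s$ and $\psi^{cu}$ vary by less than $\vep$ between $\varrho$-close points of $\Lambda$.

Fix $1<\lambda<\min\{2,e^{\chi^u/2}\}$. By recurrence $\int\log q\,d\mu=0$, so $\int\log b\,d\mu=\chi^u$. Hence the backward Birkhoff sums of $\log b-2\log\lambda$ tend to $+\infty$ almost everywhere. At a time when they are minimal, the orbit lies in
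\[
\Gamma=\{x:\ b(g^{-1}x)\cdots b(g^{-k}x)\ge\lambda^{2k}\text{ for all }k\ge1\}.
\]
Thus $\mu(\Gamma)>0$. Take a regular point $p$ in the support of $\mu|_\Gamma$, and choose the identifications $\Pi_x\cong\R^2$ continuously near $p$.

Let $D=1/\inf a$ and fix $\eta>0$ with $\lambda^{-1}+2D\eta<1$. Take $r>0$ small, so that $\|DP_x(v)-DP_x(0)\|\le\eta/2$ for $|v|\le2r$. A further condition on $r$, independent of the choices below, appears in Step~3.

For $x$ near $p$, sliding along the flow defines maps $H_x$ from $\Pi_p$ to $\Pi_x$ and $H'_x$ from $\Pi_x$ to $\Pi_p$, in the charts $\kappa$, on a fixed ball. As $x\to p$ they tend to the identity in the $C^1$ topology and the sliding times tend to zero. Let $Q$ be the intersection of $\Gamma$ with a small neighbourhood of $p$, on which the sliding times are at most $r$.

By ergodicity, $\mu(Q\cap g^{-n}Q)\ge\mu(Q)^2/2$ for infinitely many $n$. For large such $n$, the points $x\in Q\cap g^{-n}Q$ with
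\begin{gather*}
\mu(B_n(x,\varrho))\le e^{-n(h-\vep)},\\
|S_n\psi^s(x)+n\chi^s|\le n\vep,\qquad|S_n\psi^{cu}(x)-n\chi^u|\le n\vep
\end{gather*}
form a set of measure at least $\mu(Q)^2/4$. A maximal $(n,\varrho)$-separated subset $\cA$ of this set therefore has $\#\cA\ge e^{n(h-2\vep)}$.

\medskip\noindent\textbf{Step 2: Shadowing.}
For $x\in\cA$ let $f_0,\dots,f_{n-1}$ be the maps
\[
P_x\circ H_x,\quad P_{gx},\quad\dots,\quad P_{g^{n-2}x},\quad H'_{g^nx}\circ P_{g^{n-1}x}.
\]
Put $a_j=a(g^jx)$ and $b_j=b(g^jx)$. If $Q$ is small enough, then on $\{|v|\le r\}$
\[
f_j=\operatorname{diag}(\pm a_j,\pm b_j)+R_j,\qquad\operatorname{Lip}R_j\le\eta,\qquad|R_j(0)|\le\eta r,
\]
and $R_j(0)=0$ unless $j\in\{0,n-1\}$. Each $f_j$ is injective, since $\eta<\inf a$. Define
\[
w_j=\max\Big\{\lambda^ja_0\cdots a_{j-1},\ \frac{\lambda^{n-j}}{b_j\cdots b_{n-1}}\Big\}\qquad(0\le j\le n).
\]
When $j$ increases by one, the two entries are multiplied by $\lambda a_j$ and $b_j/\lambda$. Using \eqref{eq:ab} and $g^nx\in\Gamma$, we get
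\begin{equation}\label{eq:w}
w_0=w_n=1,\qquad w_j\le\lambda^{-\min\{j,n-j\}},\qquad\lambda a_j\le\frac{w_{j+1}}{w_j}\le\frac{b_j}\lambda .
\end{equation}
Therefore $\tilde f_j(v)=f_j(w_jv)/w_{j+1}$ has the form $\operatorname{diag}(\tilde a_j,\tilde b_j)+\tilde R_j$ on $\{|v|\le r\}$, where
\[
|\tilde a_j|\le\lambda^{-1},\qquad|\tilde b_j|\ge\lambda,\qquad\operatorname{Lip}\tilde R_j\le D\eta,\qquad|\tilde R_j|\le2D\eta r .
\]

Given $\omega\in\cA^\Z$, concatenate the blocks of maps of the points $\omega_k$. This gives a sequence $(\tilde f_j)_{j\in\Z}$. Its orbits $v_j=(v_j^1,v_j^2)$ are the solutions of
\[
v^1_{j+1}=\tilde a_jv^1_j+\tilde R^1_j(v_j),\qquad v^2_j=\tilde b_j^{-1}\big(v^2_{j+1}-\tilde R^2_j(v_j)\big).
\]
By the choice of $\eta$, the right-hand sides define a contraction of the ball $\{\sup_j|v_j|\le r\}$. Let $(v_j)$ be its fixed point and put $z(\omega)=\kappa_p(v_0)$. Starting from the zero sequence, each coordinate of each iterate of the contraction depends on finitely many symbols. So $z$ is continuous.

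\medskip\noindent\textbf{Step 3: The horseshoe.}
Let $\cT$ be the shift. By uniqueness, $z(\cT\omega)=X_{\tau(\omega)}z(\omega)$ for a continuous function $\tau$. By \eqref{eq:w} the sum of the $w_j$ is bounded independently of $n$. Since the functions $\theta_x$ are $C_0$-Lipschitz, the time errors along a block add up to $O(r)$. Thus
\[
|\tau(\omega)-n|\le Cr,\qquad d(g^jz(\omega),g^j\omega_0)\le Cr,\qquad d(g^{j-n}z(\omega),g^j\omega_{-1})\le Cr
\]
for $0\le j\le n$, where $C$ depends only on $X$ and $\lambda$. We take $r$ so that $Cr<\min\{1,\varrho/2\}$ and $\kappa_p(\{|v|\le r\})\subset U$.

Since $\cA$ is separated, $z(\omega)$ determines $\omega_0$ and $\omega_{-1}$. As the $f_j$ are injective, it also determines $z(\cT^{\pm1}\omega)$. So $z$ is injective.

Let $L$ be the flow saturation of the Cantor set $z(\cA^\Z)$. It is a compact, transitive, one-dimensional subset of $\Lambda$ without singularities. It is a factor of the suspension of $\cT$ with roof $\tau$. The factor map is boundedly finite-to-one, because an orbit segment of length $n+1$ meets the transverse disc $\kappa_p(\{|v|\le r\})$ a bounded number of times. Hence, for large $n$,
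\[
h_{\rm top}(L)\ge\frac{\log\#\cA}{n+1}>h-3\vep .
\]

Consider the orbit segment from $z(\omega)$ to $z(\cT\omega)$. Along it, the logarithms of the contraction of $E^s$ and of the Jacobian of $E^{cu}$ equal $-n\chi^s$ and $n\chi^u$, up to $2n\vep+O(1)$. So every invariant measure $\nu$ on $L$ has $|\chi^s(\nu)-\chi^s|\le3\vep$ and $|\chi^u(\nu)-\chi^u|\le3\vep$. In particular $\chi^u(\nu)>0$. By Lemma~\ref{lem:enclose} there is a horseshoe $K\supset L$, and the variational principle gives
\[
\delta^s(K)\ge\frac{h-3\vep}{\chi^s+3\vep},\qquad\delta^u(K)\ge\frac{h-3\vep}{\chi^u+3\vep}.
\]
It remains to take $\vep$ small.\qed

\section{The dimension of the attracting set}\label{sec:A}

The upper bound in Theorem~\ref{thm:A} is proved with the time-one map alone, so singularities play no role in it. The lower bound comes from unstable sets of horseshoes.

\subsection{Backward dynamical balls are thin}

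Extend $\psi^s$ and the splitting $E^s\oplus E^{cu}$ continuously to a neighbourhood of $\Lambda$; invariance is not needed here. Write $\xi=\xi^s+\xi^{cu}$ for the components of a vector. For a vector field $Y$ put
\[
B_n^-(x,\varrho)=\{y:\ d(Y_{-j}x,Y_{-j}y)\le\varrho\text{ for }0\le j\le n\}.
\]

\begin{lemma}\label{lem:thin}
Given $\eta>0$, there are $\varrho_0>0$, a neighbourhood $V$ of $\Lambda$ and a $C^1$ neighbourhood $\cU$ of $X$ with the following property. Let $Y\in\cU$ and $\varrho\le\varrho_0$, and suppose that $x_j=Y_{-j}x\in V$ for $0\le j\le n$. If $y,y'\in B_n^-(x,\varrho)$ and $\xi=\exp_x^{-1}y-\exp_x^{-1}y'$, then
\[
\|\xi^s\|\le\max\Big\{\|\xi^{cu}\|,\ \exp\Big(\sum_{j=1}^n\psi^s(x_j)+n\eta\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
Put $\xi_j=\exp_{x_j}^{-1}(Y_{-j}y)-\exp_{x_j}^{-1}(Y_{-j}y')$ and $e_j=e^{-\psi^s(x_{j+1})}$. Fix a small $\vep>0$. If $\varrho_0,V,\cU$ are small, then \eqref{eq:dom} shows that the derivative of $\exp_{x_{j+1}}^{-1}Y_{-1}\exp_{x_j}$ on the $\varrho$-ball is uniformly close to a block diagonal map whose blocks have norms $e_j$ and at most $e_j/4$.

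Suppose that $\|\xi_j^{cu}\|\le\|\xi_j^s\|$. The mean value inequality then gives
\[
\|\xi^s_{j+1}\|\ge(e_j-\vep)\|\xi_j^s\|,\qquad\|\xi^{cu}_{j+1}\|\le(e_j/4+\vep)\|\xi^s_j\| .
\]
For small $\vep$ it follows that $\|\xi_{j+1}^{cu}\|\le\|\xi_{j+1}^s\|$ and $\|\xi_{j+1}^s\|\ge e^{-\eta}e_j\|\xi_j^s\|$. Since $\|\xi_n^s\|\le1$ for small $\varrho_0$, the lemma follows by induction.
\end{proof}

\begin{proposition}\label{prop:upper}
Suppose that $\Lambda$ has positive entropy and $t>\delta^s(\Lambda)$. Then $\overline{\dim}_B\Lambda_Y\le2+t$ for all $Y$ that are $C^1$-close to $X$.
\end{proposition}

\begin{proof}
The pressure of $t\psi^s$ on $\Lambda$ is negative. Choose $\eta>0$ so that the pressure of $t(\psi^s+2\eta)$ is still negative. Apply Lemma~\ref{lem:thin}, and take $\varrho\le\varrho_0$ so that $\psi^s$ varies by less than $\eta$ between $\varrho$-close points. There are $m\ge1$ and a finite $(m,\varrho/3)$-spanning set $F\subset\Lambda$ with
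\[
\sum_{x\in F}c_x^t<1,\qquad\text{where }c_x=\exp(S_m\psi^s(x)+2m\eta).
\]
In particular every $c_x$ is less than $1$.

If $Y$ is close to $X$, then $\Lambda_Y$ lies in a small neighbourhood of $\Lambda$. So we can assign to each $y\in\Lambda_Y$ a label $x\in F$ with $d(Y_jy,X_jx)\le\varrho/2$ for $0\le j\le m$.

Fix $0<r<1$. For $y\in\Lambda_Y$ list the labels $x_1,x_2,\dots$ of $Y_{-m}y,Y_{-2m}y,\dots$, and stop at the first $k$ with $c_{x_1}\cdots c_{x_k}\le r$. No stopped word is a prefix of another, so the sum of $(c_{x_1}\cdots c_{x_k})^t$ over the stopped words is at most $1$. Each product is at least $r\min_Fc_x$. Hence there are $O(r^{-t})$ stopped words.

The points having the same word as $y$ lie in $B^-_{km}(y,\varrho)$. For this ball, the exponential in Lemma~\ref{lem:thin} is at most $c_{x_1}\cdots c_{x_k}\le r$. In the chart $\exp_y$, cover the projection of the ball to $E^{cu}_y$ by $O(r^{-2})$ squares of diameter $r$. By the lemma, the part of the ball above each square has diameter $O(r)$. So $\Lambda_Y$ is covered by $O(r^{-2-t})$ sets of diameter $O(r)$.
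\end{proof}

\subsection{Unstable sets of horseshoes}

The next lemma rests on the observation of \cite{PV} that holonomies are H\"older with exponent close to one.

\begin{lemma}\label{lem:lower}
Every horseshoe $K\subset\Lambda$ satisfies $\dim_HW^u(K)\ge2+\delta^s(K)$.
\end{lemma}

\begin{proof}
Choose a metric on the cross-section with $\|D\cR^{-1}|_{E^s}\|\ge e^{2\beta}$ on $\widehat K$, where $\beta>0$. Let $0<\eta<\beta/2$. Take a narrow $D\cR^{-1}$-invariant cone field around $E^s$ and a small $\varrho>0$. Then, within distance $O(\varrho)$ of any $y\in\widehat K$, the map $D\cR^{-1}$ expands vectors in the cone by $\|D\cR^{-1}|_{E^s_y}\|$ up to a factor $e^{\pm\eta}$.

Fix $x\in\widehat K$ and $C^1$ coordinates in which $W^s_{\rm loc}(x)$ is the vertical axis. Let $Z$ be a small neighbourhood of $x$ in $\widehat K\cap W^s_{\rm loc}(x)$. For $y\in Z$ and small $|u|$, let $\pi_u(y)$ be the point of $W^u_{\rm loc}(y)$ with abscissa $u$. We may assume that the backward orbits of $y$ and $\pi_u(y)$ stay $\varrho/100$-close.

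For $y\ne y'$ in $Z$, let $\ell$ be the vertical segment joining $y$ to $y'$, and let $\ell'$ be the one joining $\pi_u(y)$ to $\pi_u(y')$. Let $k$ be the first time at which $\cR^{-k}\ell$ or $\cR^{-k}\ell'$ has length at least $\varrho$. These two arcs are almost straight and their endpoints are $\varrho/100$-close. So both have length comparable to $\varrho$. Therefore
\[
|\ell|\le Ce^{2\eta k}|\ell'|\quad\text{and}\quad|\ell'|\le Ce^{-\beta k},\qquad\text{whence}\qquad|\ell|\le C'|\ell'|^{1-2\eta/\beta}.
\]
By Theorem~\ref{thm:MM}, $\dim_H\pi_u(Z)\ge(1-2\eta/\beta)\delta^s(K)$ for all small $|u|$.

A planar set whose vertical slices over an interval all have dimension at least $t$ has dimension at least $1+t$ \cite[Chapter~7]{Fa}. The flow direction adds one more. Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $t'<\delta^s(\Lambda)<t$. Proposition~\ref{prop:katok} gives a horseshoe $K\subset\Lambda$ with $\delta^s(K)>t'$. For $Y$ close to $X$, the set $\Lambda_Y$ is partially hyperbolic and contains the continuation $K_Y$ together with $W^u(K_Y)$. By Theorem~\ref{thm:MM}, $\delta^s(K_Y)>t'$. Lemma~\ref{lem:lower} and Proposition~\ref{prop:upper} give
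\[
2+t'\le\dim_H\Lambda_Y\le\overline{\dim}_B\Lambda_Y\le2+t
\]
for all $Y$ in a neighbourhood of $X$. Both assertions follow.
\end{proof}

\subsection{Unstable dimension equal to one}

The singular-hyperbolic case below uses a volume argument in the spirit of \cite{BR75,Yo90}. Transitivity is not assumed.

\begin{proposition}\label{prop:sh}
Suppose that $\Lambda$ is singular-hyperbolic, or that it carries an ergodic measure with $h_\mu=\chi^u(\mu)>0$. Then $\Lambda$ has positive entropy, $\delta^u(\Lambda)=1$, and $\Lambda$ contains a horseshoe of dimension greater than $2$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:katok} and \eqref{eq:MM}, it suffices to find ergodic measures $\mu_k$ with $\inf_kh_{\mu_k}>0$ and $h_{\mu_k}/\chi^u(\mu_k)\to1$. In the second case take $\mu_k=\mu$. In the first case $\chi^u$ is bounded below by a positive constant, so it is enough to prove
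\begin{equation}\label{eq:P}
\sup_\mu\,(h_\mu-\chi^u(\mu))\ge0 .
\end{equation}

Let $\varphi=\psi^s-\log|\det Dg|$. Then $\int\varphi\,d\mu=-\chi^u(\mu)$ for all $g$-invariant $\mu$ on $\Lambda$. Given $\eta>0$, take $V$ from Lemma~\ref{lem:thin} and a small $\varrho$. For large $T$, the compact set $A=X_T(\overline U)$ satisfies $g(A)\subset A\subset V$.

For $x\in A$ we have $g^nB_n(x,\varrho)=B_n^-(g^nx,\varrho)$. By Lemma~\ref{lem:thin} and Fubini's theorem, this set has volume at most $C\exp(S_n\psi^s(x)+n\eta)$. Changing variables gives
\[
\vol B_n(x,\varrho)\le C\exp(S_n\varphi(x)+2n\eta).
\]
Sum over any $(n,\varrho)$-spanning subset of $A$. Since $\vol A>0$, we get $P(g|_A,\varphi)\ge-2\eta$. Every invariant measure of $g|_A$ is carried by $\Lambda$. The variational principle now gives \eqref{eq:P}, as $\eta$ is arbitrary.
\end{proof}

\section{Horseshoes of almost full dimension}\label{sec:B}

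In this section $\Lambda$ satisfies the hypotheses of Theorem~\ref{thm:B}.

\subsection{Saturated invariant sets}

The following proposition is an analogue for flows of the strong transitivity of piecewise monotone interval maps; compare \cite{Ho86}.

\begin{proposition}\label{prop:sat}
Let $O\subset\cB$ be open, invariant and saturated, with $O\cap\Lambda\ne\emptyset$. Then the regular points of $\Lambda\setminus O$ lie in finitely many weak stable leaves, and $\Lambda\setminus O$ carries no ergodic measure of positive entropy.
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1: Transversal arcs.}
The set $\Lambda$ has finitely many singularities. None is a source, because of $E^s$, and none is a sink, by transitivity. By the Grobman--Hartman theorem they have disjoint neighbourhoods $\{|\xi|,|\zeta|\le2\}$ in which the flow is $(\xi,\zeta)\mapsto(e^{-t}\xi,e^t\zeta)$. Let $N'$ be the union of these boxes, and let $N$ be the union of the boxes $\{|\xi|,|\zeta|\le1\}$.

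Choose a small $\vep>0$, such that $N'$ contains the $\vep$-neighbourhood of $N$. Choose $T\ge1$ such that, for $x$ near $\Lambda$,
\begin{equation}\label{eq:contr}
X_t(W^{ss}_{2\vep}(x))\subset W^{ss}_\vep(X_tx)\qquad(t\ge T).
\end{equation}

Through each regular $y\in\Lambda$ take a short compact arc $I_y$ transverse to the plane field $E^s\oplus\langle X\rangle$. Flowing $I_y$ for a short time gives a surface transverse to $E^s$. So there are an open neighbourhood $V_y$ of $y$ and continuous maps $\pi_y:V_y\to I_y$ and $s_y:V_y\to[-1,1]$ with
\[
X_{s_y(x)}x\in W^{ss}_\vep(\pi_yx)\qquad(x\in V_y).
\]
Cover $\Lambda\setminus\operatorname{int}N$ by finitely many $V_y$. Let $I$ be the disjoint union of the corresponding arcs.

\medskip\noindent\textbf{Step 2: An interval map.}
We construct a finite set $F\subset I$ of points attracted to singularities, a finite partition $\mathcal J$ of $I\setminus F$ into possibly degenerate intervals, a constant $T_1\ge T$, and maps $f:I\setminus F\to I$ and $\tau:I\setminus F\to[T,\infty)$. The maps will be continuous on each $J\in\mathcal J$ and will satisfy
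\begin{equation}\label{eq:f}
X_{\tau(v)}v\in W^{ss}_\vep(f(v)),\qquad X_tv\in N\ \text{ whenever }\ T_1\le t\le\tau(v)-1 .
\end{equation}
By compactness, it suffices to construct continuous $f$ and $\tau$ satisfying \eqref{eq:f} near each $u\in I$, where $u$ itself may be omitted if it is attracted to a singularity.

Suppose first that $u$ is not attracted to a singularity. Its orbit is then outside $N$ at arbitrarily large times, so $\omega(u)$ meets $\Lambda\setminus\operatorname{int}N$. Hence $X_{T_u}u$ lies in one of the chosen $V_y$ for some $T_u\ge T+1$. For $v$ near $u$ put
\[
f(v)=\pi_y(X_{T_u}v),\qquad\tau(v)=T_u+s_y(X_{T_u}v).
\]

Suppose next that $u\in W^s(\sigma)$ for a singularity $\sigma$. The manifold $W^s(\sigma)$ is invariant and saturated, so its tangent space at $u$ contains $E^s_u\oplus\langle X(u)\rangle$. It is therefore two-dimensional and transverse to $I$ at $u$.

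Choose $T_u\ge T+1$ with $X_{T_u}u\in\{\zeta=0\}\cap\operatorname{int}N$, and write $X_{T_u}v=(\xi(v),\zeta(v))$. By transversality, $\zeta(v)\ne0$ for $v\ne u$ near $u$. The orbit of $v$ stays in $N$ from time $T_u$ until time $t(v)=T_u-\log|\zeta(v)|$, when it reaches $(|\zeta(v)|\xi(v),\pm1)$. As $v\to u$ from one side, this point tends to one of the points $(0,\pm1)$. These lie in $W^u(\sigma)\setminus\operatorname{int}N$, hence each lies in a chosen $V_y$. On that side of $u$ put
\[
f(v)=\pi_y(X_{t(v)}v),\qquad\tau(v)=t(v)+s_y(X_{t(v)}v).
\]
In both cases \eqref{eq:f} holds for any $T_1>T_u$.

\medskip\noindent\textbf{Step 3: A dense orbit.}
Projecting a point of a dense forward orbit to $I$, we find $u_0\in I$ with $\omega(u_0)=\Lambda$. By \eqref{eq:f} the map $f$ preserves $\omega$-limit sets of the flow. So all the iterates $u_n=f^n(u_0)$ are defined. Put $t_n=\tau(u_0)+\dots+\tau(u_{n-1})$. By induction, \eqref{eq:contr} and \eqref{eq:f} give
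\begin{equation}\label{eq:follow}
X_{t_n}u_0\in W^{ss}_{2\vep}(u_n).
\end{equation}

We claim that \emph{each regular $y\in\Lambda$ lies in $W^s(u^*)$ for some subsequential limit $u^*$ of $(u_n)$.} No regular orbit is contained in $N'$, so we may move $y$ along its orbit and assume that $y\notin N'$. Take $s_k\to\infty$ with $X_{s_k}u_0\to y$.

If $t_n+T_1\le s\le t_{n+1}-1$, then $X_su_0\in N'$ by \eqref{eq:contr}--\eqref{eq:follow}. Hence, for large $k$, $s_k$ is within $T_1$ of some $t_{n_k}$. Along a subsequence, $t_{n_k}-s_k\to s^*$ and $u_{n_k}\to u^*$. Then \eqref{eq:follow} gives $X_{s^*}y\in W^{ss}_{2\vep}(u^*)$, which proves the claim.

\medskip\noindent\textbf{Step 4: Finitely many gaps.}
Call the connected components of $I\cap O$ \emph{gaps}. The orbit of $u_0$ meets $O$, and $f$ maps points of $O$ into $O$. So each $u_n$ lies in a gap $G_n$. Apply the claim to a regular point of $O\cap\Lambda$. The resulting $u^*$ lies in $O$, so its gap $G^*$ occurs infinitely often in $(G_n)$.

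For a gap $G$ and $J\in\mathcal J$, the set $f(G\cap J)$ is connected, so it lies in one gap. Thus each gap has finitely many possible successors in the sequence $(G_n)$. A gap contained in a single $J$ has only one.

Let $\mathcal G$ be the finite family consisting of $G^*$ and the gaps not contained in a single $J$. The sequence $(G_n)$ visits $\mathcal G$ infinitely often. After each visit there are finitely many possibilities for the next term, and that term determines the sequence up to the following visit. There are thus finitely many possible excursions from $\mathcal G$. So $(G_n)$ takes finitely many values.

If $y\in\Lambda\setminus O$ is regular, then the point $u^*$ of the claim is not in $O$. It is therefore an endpoint of one of these finitely many gaps. This proves the first assertion.

\medskip\noindent\textbf{Step 5: Entropy.}
Let $\nu$ be an ergodic measure on $\Lambda\setminus O$ which is not carried by a singularity. By Step~4 it gives positive mass to a set $Z=X_{[-R,R]}(\ell)$, where $\ell$ is a compact strong stable arc. All the sets $X_tZ$ have the same measure, and along some sequence $t\to\infty$ they converge to an orbit segment. That segment has positive measure. So $\nu$ is carried by a periodic orbit and $h_\nu=0$.
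\end{proof}

\begin{corollary}\label{cor:join}
Any two horseshoes $K_1,K_2\subset\Lambda$ are contained in a common horseshoe $K\subset\Lambda$.
\end{corollary}

\begin{proof}
Let $\gamma\subset K_1$ be a periodic orbit. The surface $W^u(\gamma)\subset\Lambda$ is invariant and transverse to $E^s$, so its saturation $O$ is open and invariant. Since $K_2$ has positive entropy, it meets $O$ by Proposition~\ref{prop:sat}. Hence some orbit in $\Lambda$ tends to $\gamma$ in the past and to $K_2$ in the future. In the same way there is an orbit going from $K_2$ to $K_1$.

Let $L$ be the union of $K_1$, $K_2$ and these two orbits. It is compact, chain transitive and free of singularities. It is one-dimensional, being a countable union of one-dimensional compact sets. Its ergodic measures are carried by $K_1\cup K_2$. So Lemma~\ref{lem:enclose} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}, items (1) and (2)}

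By \eqref{eq:MM}, every horseshoe in $\Lambda$ has dimension at most $1+\delta^s(\Lambda)+\delta^u(\Lambda)$.

Given $\vep>0$, Proposition~\ref{prop:katok} provides horseshoes $K_1,K_2$ with $\delta^s(K_1)>\delta^s(\Lambda)-\vep$ and $\delta^u(K_2)>\delta^u(\Lambda)-\vep$. By Corollary~\ref{cor:join} they lie in one horseshoe $K$, and
\[
\dim_HK\ge1+\delta^s(K_1)+\delta^u(K_2)>1+\delta^s(\Lambda)+\delta^u(\Lambda)-2\vep .
\]
Together with Theorem~\ref{thm:A}, this proves (1). Item (2) follows from Proposition~\ref{prop:sh}.\qed

\subsection{Proof of Theorem~\ref{thm:B}, item (3)}

As in the proof of zero volume in \cite{AAPP}, we first exclude strong stable arcs.

\begin{lemma}\label{lem:noarc}
If $\Lambda$ contains a non-degenerate strong stable arc, then $\Lambda=M$.
\end{lemma}

\begin{proof}
We first show that any non-empty compact, invariant, saturated set $A\subset\Lambda$ equals $\Lambda$. For two points of a short strong stable arc one has $\|\xi^{cu}\|<\|\xi^s\|$ in Lemma~\ref{lem:thin}. By \eqref{eq:dom}, such an arc therefore meets each ball $B_n^-(x,\varrho)$, $x\in\Lambda$, in a set of diameter $O(2^{-n})$. So $A$ has positive entropy. By Proposition~\ref{prop:sat}, the set $\cB\setminus A$ cannot meet $\Lambda$. Thus $A=\Lambda$.

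Now let $A=\{x:W^{ss}(x)\subset\Lambda\}$. This set is compact, invariant and saturated. It contains the $\alpha$-limit set of the midpoint of the given arc, because both halves of the arc grow without bound in the past. So $A=\Lambda$, that is, $\Lambda$ is saturated.

Since $\Lambda$ contains the unstable manifold of a periodic orbit of a horseshoe, it has non-empty interior. Its boundary is then a compact, invariant, saturated, proper subset of $\Lambda$, and so it is empty. As $M$ is connected, $\Lambda=M$.
\end{proof}

Assume that $X$ is $C^{1+\alpha}$ and $\Lambda\ne M$, and fix a small $\vep>0$. By Lemma~\ref{lem:noarc} and compactness, there is $c>0$ such that each arc $W^{ss}_\vep(x)$, $x\in\Lambda$, has a subarc of length $c$ which misses $\Lambda$. The arcs $W^{ss}_\vep(x)$ have uniformly H\"older tangents and are exponentially contracted. So the iterates $g^n$ have uniformly bounded distortion on them.

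Given $x\in\Lambda$ and $r<\vep$, let $n$ be least with $g^nW^{ss}_\vep(g^{-n}x)\subset W^{ss}_r(x)$. This image has length comparable to $r$. Hence $W^{ss}_r(x)$ has a subarc of length $c'r$ which misses $\Lambda$, with $c'>0$ uniform.

Consequently there is an integer $k$ such that, whenever a short strong stable arc is cut into $k$ equal parts, one part misses $\Lambda$. Iterating this subdivision gives
\[
\dim_H(\Lambda\cap W^{ss}_\vep(x))\le\frac{\log(k-1)}{\log k}\qquad(x\in\Lambda).
\]
For a horseshoe $K\subset\Lambda$ and $x\in\widehat K$, projection along the flow maps a neighbourhood of $x$ in $K\cap W^{ss}_\vep(x)$ onto a local stable slice of $\widehat K$. So $\delta^s(K)$ obeys the same bound. By Proposition~\ref{prop:katok}, so does $\delta^s(\Lambda)$. Theorem~\ref{thm:A} now gives $\dim_H\Lambda<3$.\qed

\section{Intermediate dimension properties}\label{sec:C}

We prove Theorem~\ref{thm:C} with nested subshifts, a device used for intermediate entropies in \cite{AOR,HLTYZ}.

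By Theorem~\ref{thm:B} there is a horseshoe $K\subset\Lambda$ with $\dim_HK>c$. Identify $\widehat K$ with an irreducible one-step shift of finite type. In an adapted metric, the continuous functions $\varphi^s=-\log\|D\cR|_{E^s}\|$ and $\varphi^u=\log\|D\cR|_{E^u}\|$ are bounded below by some $\beta>0$.

Fix a symbol $e$. For large multiples $n$ of the period, let $\cL_n$ be the set of words $w$ of length $n$ such that $w$ starts with $e$ and $we$ is admissible. For non-empty $\cW\subset\cL_n$, the free concatenations of words of $\cW$ form a basic set of $\cR^n$. Its flow saturation $K(\cW)$ is a transitive hyperbolic set. By Theorem~\ref{thm:MM}, its dimension is
\[
D(\cW)=1+t^s(\cW)+t^u(\cW).
\]

For $*\in\{s,u\}$, let $\varphi^*(w)$ be the minimum of the $n$-th Birkhoff sum of $\varphi^*$ on the cylinder of $w$. These sums are at least $\beta n$, and they oscillate by $o(n)$ on cylinders. So, uniformly in $\cW$, the number $t^*(\cW)$ differs by $o(1)$ from the root of
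\[
\sum_{w\in\cW}e^{-t\varphi^*(w)}=1 .
\]
Adding one word to $\cW$ raises this root by at most $(\log2)/(\beta n)$. It therefore changes $D(\cW)$ by $o(1)$ as $n\to\infty$. Moreover $D(\cL_n)\to\dim_HK$, because by irreducibility the words of $\cL_n$ suffice to compute pressure.

Fix $n$ with $D(\cL_n)>c$. A single word has $D=1$. Adding words one at a time, we find sets $\cW_1\subset\cW_1'$ which differ by one word and satisfy $D(\cW_1)\le c<D(\cW_1')$.

Given such a pair $\cW_k\subset\cW_k'$, replace each set by the set of concatenations of two of its words. This doubles the word length and does not change the invariant sets. Adding words one at a time between the two new sets gives a pair $\cW_{k+1}\subset\cW'_{k+1}$ of the same kind, with
\[
K(\cW_k)\subset K(\cW_{k+1})\subset K(\cW_{k+1}')\subset K(\cW_k').
\]
Both $D(\cW_k)$ and $D(\cW_k')$ tend to $c$. The closure of $\bigcup_kK(\cW_k)$ is a transitive hyperbolic set contained in every $K(\cW_k')$. Its dimension is therefore $c$.\qed

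\section{Applications to non-uniformly hyperbolic flows}\label{sec:app}

\subsection{Singular-hyperbolic and Lorenz attractors}

Proposition~\ref{prop:sh} shows that all our theorems apply to singular-hyperbolic attractors. This class contains the robustly transitive attractors with singularities \cite{MPP04}.

\begin{corollary}\label{cor:sh}
Let $\Lambda$ be a singular-hyperbolic attractor of a $C^1$ vector field on $M$, and let $t$ be the root of $P(X_1|_\Lambda,t\psi^s)=0$. Then
\[
\sup_K\dim_HK=\dim_H\Lambda=\dim_B\Lambda=2+t>2 .
\]
Every $c\in[1,2+t)$ is the dimension of a transitive hyperbolic subset of $\Lambda$. If the vector field is $C^{1+\alpha}$ and $\Lambda\ne M$, then $t<1$.
\end{corollary}

By \cite{Tu02,MPP04}, the Lorenz equations with parameters near $(10,28,8/3)$ have a singular-hyperbolic attractor. After modifying the vector field outside a trapping region, we may view it on the $3$-sphere. So Corollary~\ref{cor:sh} holds for the classical Lorenz attractor. Its dimension lies in $(2,3)$ and, by Theorem~\ref{thm:A}, is a continuous function of the parameters.

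\subsection{Rovella attractors}

A Rovella attractor \cite{Ro93} is partially hyperbolic and transitive, and its singularity is hyperbolic. It is modeled by a Gibbs--Markov map \cite[Section~6]{RV}, so it has positive entropy and $\delta^u(\Lambda)=1$. The conclusions of Corollary~\ref{cor:sh} therefore hold for it.

Theorem~\ref{thm:A} needs neither transitivity nor a model. It thus also applies to $\Lambda_Y$ for every $Y$ that is $C^1$-close to a vector field with a Rovella attractor. Although the attractor is not robust, the dimension of the attracting set is given by Bowen's formula and is continuous throughout this neighbourhood.

\section*{Summary of notation}

\noindent
\begin{tabularx}{\linewidth}{l X}
\hline
$\Lambda,\ U,\ \cB$ & attracting set, trapping region, basin\\
$g,\ B_n,\ B_n^-$ & time-one map, forward and backward dynamical balls\\
$\psi^s,\ \psi^{cu}$ & logarithms of the Jacobians of $g$ along $E^s$ and $E^{cu}$\\
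$\chi^s,\ \chi^u$ & integrals of $-\psi^s$ and $\psi^{cu}$\\
$\delta^s,\ \delta^u$ & suprema of $h_\mu/\chi^s(\mu)$ and $h_\mu/\chi^u(\mu)$\\
$K,\ \widehat K,\ \cR$ & a horseshoe, its trace on a cross-section, the return map\\
$W^{ss},\ W^s$ & strong and weak stable leaves\\
\hline
\end{tabularx}

\end{document}
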